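\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}\newcommand{\bu}{\mathbf u}\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}\newcommand{\bw}{\mathbf w}\newcommand{\eps}{\varepsilon}

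\begin{document}
\title{Common values of binary forms and integers represented by families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two non--isomorphic binary forms of degree $d\ge3$ have $O(N^{\sigma_d+\eps})$ common values in $[-N,N]$, where $\sigma_d=\max\{1/d,3/d^{3/2}\}$. This improves the exponent of Fouvry and Waldschmidt in every degree, and it is optimal for $d\ge9$. For $d\ge10$ we obtain an asymptotic formula. We also bound the number of common values of forms of different degrees. For $d\ge111$, we deduce an asymptotic expansion, with optimal error exponent $1/d$, for the number of integers represented by the forms of degree at least $d$ in a regular family.
\end{abstract}

\section{Introduction}

For $d\ge3$, write $\Bin(d,\Z)$ for the integral binary forms of degree $d$ whose discriminant does not vanish. Two forms are \emph{isomorphic} when they differ by a substitution in $\GL(2,\Q)$. The common values of two forms, of equal or different degrees, are counted by
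\[
\cN(F,G;N):=\sharp\bigl(F(\Z^2)\cap G(\Z^2)\cap[-N,N]\bigr).
\]
For non--isomorphic forms of degree $d$, Fouvry and Waldschmidt \cite[Theorem 1.1]{FW1} proved the bound $O(N^{\vartheta_d+\eps})$, with an explicit $\vartheta_d$ satisfying $1/(d-1)\le\vartheta_d<2/d$. The same exponent is used in the sequels \cite{FW2,FW3}. Put
\[
\omega_d:=\frac3{d\sqrt d},\qquad \sigma_d:=\max\Bigl\{\omega_d,\frac1d\Bigr\}.
\]

\begin{theorem}\label{T1}
Let $d\ge3$ and let $F,G\in\Bin(d,\Z)$ be non--isomorphic. For every $\eps>0$,
\[
\cN(F,G;N)=O_{F,G,\eps}\bigl(N^{\sigma_d+\eps}\bigr).
\]
In particular, the bound is $O(N^{1/d+\eps})$ for $d\ge9$.
\end{theorem}

From degree $10$ on, the exact behaviour is governed by the conics on the surface $X_{F,G}\subset\PP^3$ with equation $F(x,y)=G(u,v)$.

\begin{theorem}\label{T2}
Let $d\ge10$ and let $F,G\in\Bin(d,\Z)$ be non--isomorphic forms with a non--zero common value. There is a constant $c>0$, depending on $F$ and $G$, with the following property.
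\begin{itemize}
\item[\rm(i)] If no smooth conic on $X_{F,G}$ has infinitely many rational points, then $\cN(F,G;N)\sim cN^{1/d}$.
\item[\rm(ii)] Otherwise, $\cN(F,G;N)=cN^{1/d}\log N+O(N^{1/d})$.
\end{itemize}
\end{theorem}

\begin{remark}
When neither form has a real zero, the variables are $O(N^{1/d})$, and Theorem \ref{T1} follows from Salberger's bound \cite{Sa1} for smooth surfaces. Real zeros allow larger variables. Stewart and Xiao \cite{SX}, who treat $F=G$, handle them by a truncation due to Heath-Brown \cite{HB}. Applied to two forms, their argument gives the exponent $\kappa_d$ below. Our proof avoids the loss caused by this truncation.
\[
\begin{array}{c|cccccccc}
d&3&4&5&6&7&8&9&\ge21\\ \hline
\vartheta_d&0.647&0.448&0.334&0.261&0.211&0.177&0.151&1/(d-1)\\
\kappa_d&0.631&0.428&0.309&0.234&0.184&0.150&0.125&1/(d-1)\\
\sigma_d&0.577&0.375&0.268&0.204&0.161&0.132&0.111&1/d
\end{array}
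\]
\end{remark}

\begin{remark}\label{example}
Case (ii) occurs in every degree $d\ge10$. With $n=\lfloor d/2\rfloor$, take
\[
F=y^{d-2n}\prod_{i=1}^n(x^2+iy^2),\qquad G=v^{d-2n}\prod_{i=1}^n(u^2-iv^2).
\]
These forms have different numbers of real zeros, and they agree on the conic $v=y$, $u^2=x^2+(n+1)y^2$. A quartic identity of this kind, due to J.-B.~Fouvry, appears in \cite{FW1}.
\end{remark}

\begin{remark}
One common value $m\neq0$ produces the common values $mk^d$, so the exponent $1/d$ cannot be lowered. We do not reach it for $3\le d\le8$. By Lemma \ref{roth}, doing so would give $O(B^{1+\eps})$ rational points of height at most $B$ on $X_{F,G}$ outside its lines. To our knowledge this is open in these degrees. For two irreducible cubic forms, $\sigma_3$ can be replaced by $4/7$ (Remark \ref{cubic}).
\end{remark}

For forms of different degrees we use the exponent
\[
\lambda_d:=\max\Bigl\{\frac1d,\frac{\rho_d}{d-2}\Bigr\},\qquad
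\rho_d:=\frac3{(d+1)^{1/3}}+2\sqrt{\frac3d}+\frac3d.
\]
It decreases with $d$ and is at least $\sigma_d$. One has $\lambda_d<2/(d+1)$ for $d\ge27$. Since $\rho_{111}<0.979<109/111$, one has $\lambda_d=1/d$ for $d\ge111$.

\begin{theorem}\label{T3}
Let $3\le d<e$, $F\in\Bin(d,\Z)$ and $G\in\Bin(e,\Z)$. For every $\eps>0$, one has $\cN(F,G;N)=O_{F,G,\eps}(N^{\lambda_d+\eps})$.
\end{theorem}

The pair $F=x^d+y^d$, $G=yF$, evaluated at $y=1$, shows that the exponent is optimal for $d\ge111$.

\subsection{The values of one form}

Let $A_F$ be the area of the region $|F|\le1$, and let $\Aut F\subset\GL(2,\Q)$ be the finite group fixing $F$. Stewart and Xiao \cite{SX} proved that $\cN(F,F;N)=A_FW_FN^{2/d}+O(N^{\kappa_d+\eps})$, where $W_F>0$ is determined by $\Aut F$, and $\kappa_d=1/(d-1)$ for $d\ge9$. They have sharper exponents for certain definite forms and for reducible cubics. We shall need a second term.

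\begin{theorem}\label{T4}
For $d\geq 3$ and $F\in\Bin(d,\Z)$ there is a constant $Z_F$, given by \eqref{ZF}, such that for every $\eps>0$
\[
\cN(F,F;N)=A_FW_FN^{2/d}+Z_FN^{1/(d-1)}+O_{F,\eps}\bigl(N^{\sigma_d+\eps}\bigr).
\]
If $F$ has no rational linear factor, then $Z_F=0$. If it has one and $\Aut F\subset\GL(2,\Z)$, then $Z_F<0$.
\end{theorem}

Note that $1/(d-1)>\sigma_d$ for $d\ge7$. Kr\"atzel \cite{Kr} found a term of this type when counting representations by differences of two $d$-th powers.

\subsection{An asymptotic expansion for $\cR_{\ge d}(\cF,N,A)$}

Let $\cF$ be an infinite subset of $\bigcup_{n\ge3}\Bin(n,\Z)$ and let $\cF_n$ be its part of degree $n$. Let $\cR_{\ge d}(\cF,N,A)$ count the integers in $[-N,N]$ of the shape $F(x,y)$, with $F\in\cF$, $\deg F\ge d$, $(x,y)\in\Z^2$ and $\max\{|x|,|y|\}\ge A$. The following notion comes from \cite{FW2}.

\begin{definition}
The family $\cF$ is \emph{regular}, with parameter $A$, if each $\cF_n$ is finite, no two of its members are isomorphic, and for each $\eps>0$ there is an $n$ with $\cR_{\ge n}(\cF,N,A)=O(N^\eps)$.
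\end{definition}

This includes the $(A,A_1,d_0,d_1,\kappa)$--regular families of \cite{FW1}. Indeed, for these and for large $n$, only $(\log N)^{O(1)}$ forms of degree at least $n$ contribute non--zero values, and each contributes $O(N^{2/(n-d_0)})$ of them.

Let $d^\dag$ be the least $n>d$ with $\cF_n\neq\emptyset$. The central theorem of \cite{FW1} gives one main term for $\cR_{\ge d}$, with error $O(N^{\vartheta_d+\eps}+N^{2/d^\dag})$. We sharpen it as follows.

\begin{theorem}\label{T5}
Let $\cF$ be regular with parameter $A$. Put $c_n=\sum_{F\in\cF_n}A_FW_F$ and $z_n=\sum_{F\in\cF_n}Z_F$. For $d\ge3$ and $\eps>0$,
\begin{align}
\cR_{\ge d}(\cF,N,A)&=c_dN^{2/d}+z_dN^{1/(d-1)}+O\bigl(N^{\sigma_d+\eps}+N^{2/d^\dag}\bigr),\label{R1}\\
\cR_{\ge d}(\cF,N,A)&=\sum_{d\le n<2d}c_nN^{2/n}+z_dN^{1/(d-1)}+O\bigl(N^{\lambda_d+\eps}\bigr).\label{R2}
\end{align}
For $d\ge111$ the error in \eqref{R2} is $O(N^{1/d+\eps})$, and there are regular families for which it is not $O(N^{1/d})$.
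\end{theorem}

\subsection{Two applications}

The families $\mathcal Q^\pm$ of products of quadratic forms in \cite{FW1} are regular. Their members have no rational linear factor and satisfy $W_F=1/4$. With $A$ as in \cite{FW1} and $k\ge56$, we get
\[
\cR_{\ge2k}(\mathcal Q^\pm,N,A)=\frac14\sum_{k\le n<2k}\Bigl(\sum_{F\in\mathcal Q^\pm_{2n}}A_F\Bigr)N^{1/n}+O\bigl(N^{1/(2k)+\eps}\bigr).
\]
The family $\mathcal L$ of products of linear forms in \cite{FW1} has members of every degree $n\ge5$, all with $\Aut F\subset\{\pm\mathrm{Id}\}$. So for $d\ge111$ all $d+1$ main terms of \eqref{R2} are present, and $z_d<0$.

In what follows, implied constants may depend on the forms or the family and on $\eps$, whose value may change from line to line. They are ineffective, because we use Roth's theorem. We write $\|\cdot\|$ for the maximum norm. Varieties called irreducible are irreducible over $\C$.

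\section{Proof of Theorem \ref{T1}}

\subsection{The surface attached to two forms}

Let $F,G\in\Bin(d,\Z)$, isomorphic or not. Write $\bx=(x,y)$, $\bu=(u,v)$ and $\bz=(\bx,\bu)$. The surface $X=X_{F,G}$ is smooth. On it we put $m(\bz)=F(\bx)=G(\bu)$; the locus $m=0$ is a union of lines. A \emph{solution} is a vector $\bz\in\Z^4$ on $X$ with $0<|m(\bz)|\le N$.

By a theorem of Colliot-Th\'el\`ene \cite[Appendix]{HB}, a smooth surface of degree $d$ in $\PP^3$ contains only finitely many irreducible curves of degree at most $d-2$. Let $X^\circ$ be their complement in $X$. The main step is the following estimate.

\begin{proposition}\label{main}
There are $O(N^{\omega_d+\eps})$ primitive solutions on $X^\circ$.
\end{proposition}

We record a simple fact about the curves of lowest degree.

\begin{lemma}\label{lines}
On a line or a smooth conic of $X$ where $m\not\equiv0$, neither $(x:y)$ nor $(u:v)$ is constant. Hence the lines of this kind defined over $\Q$ are the graphs $\bu=\gamma\bx$, with $\gamma\in\GL(2,\Q)$ and $F=G\circ\gamma$.
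\end{lemma}

\begin{proof}
If $(x:y)$ were constant, the curve would lie in a plane section $cw^d=G(u,v)$ with $c\ne0$. This section is smooth, hence irreducible, of degree $d\ge3$. The same applies to $(u:v)$.
\end{proof}

\subsection{Three diophantine lemmas}

\begin{lemma}\label{roth}
{\rm(i)} If $F\in\Bin(d,\Z)$, $\bx\in\Z^2$ and $F(\bx)\ne0$, then $|F(\bx)|\gg\|\bx\|^{d-2-\eps}$.

{\rm(ii)} Let $P$ be an integral binary form with two non--proportional linear factors over $\C$. For $m\ne0$, the equation $P(\bx)=m$ has $O(H^\eps)$ integer solutions with $\|\bx\|\le H$, uniformly in $m$.
\end{lemma}

\begin{proof}
(i) All linear factors of $F$ but one are $\gg\|\bx\|$ in modulus. The last is $\gg\|\bx\|^{-1-\eps}$, by Roth's theorem if its zero is real and irrational, and trivially otherwise.

(ii) Factor a fixed integer multiple $cP$ into linear forms $\ell_i$ over the integers of a number field. The ideal $(\ell_i(\bx))$ divides $(cm)$, which leaves $O(H^\eps)$ possibilities. By the unit theorem, each of these has $(\log 2H)^{O(1)}$ generators whose conjugates are all $O(H)$. Two of the numbers $\ell_i(\bx)$ determine $\bx$.
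\end{proof}

The next lemma follows the proof of \cite[Theorem 8]{HB}.

\begin{lemma}\label{spacing}
Let $M$ be an integral binary form of degree $n$ whose zeros have multiplicity at most $j$. For $H,T\ge1$, the region $H\le\|\bt\|<2H$, $|M(\bt)|\le T$ has area $O(T^{1/j}H^{2-n/j})$, and it contains $O(1+T^{1/j}H^{2-n/j})$ primitive integer vectors.
\end{lemma}

\begin{proof}
Let $\delta$ be the minimum of $1$ and of the angles between $\bt$ and the real zero lines of $M$. Then $|M(\bt)|\gg H^n\delta^j$. So the directions of the region lie in $O(1)$ arcs of length $O((T/H^n)^{1/j})$. Distinct primitive vectors of the region make an angle $\gg H^{-2}$.
\end{proof}

Take $M=F$, $j=1$, and sum over dyadic $H$ and over the gcd of $x$ and $y$. This gives \cite[Lemma 2.2]{SX}: for $\beta>1/d$,
\begin{equation}\label{tail}
\sharp\{\bx\in\Z^2:0<|F(\bx)|\le N,\ \|\bx\|>N^\beta\}\ll N^{1/d}\log N+N^{1-(d-2)\beta}.
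\end{equation}

\begin{lemma}\label{curves}
Let $r\ge1$ and $F_1,\dots,F_r\in\Bin(d,\Z)$. Let $Y\subset\PP^{2r-1}$ be defined by $F_1(\bx_1)=\dots=F_r(\bx_r)$, and call this common value $m$. Let $\Gamma$ be a smooth irreducible projective curve and $\phi:\Gamma\to Y$ a morphism, both defined over $\Q$, with $j=\deg\phi^*\mathcal O(1)\ge2$. Consider the integer vectors with $0<|m|\le N$ which represent points of $\phi(\Gamma(\Q))$.

Then $O(N^{2/(jd)})$ of them are primitive. Their total number is $O(N^{1/d}\log N)$ if $j=2$, and $O(N^{1/d})$ if $j\ge3$. The same bounds hold for the integer vectors with $0<|m|\le N$ on any fixed irreducible curve of degree $j\geq2$ in $Y$.
\end{lemma}

\begin{proof}
The vectors have norm $N^{O(1)}$ by Lemma \ref{roth}. If $\Gamma$ has positive genus, the Mordell--Weil theorem and the N\'eron--Tate height show that only $(\log 2N)^{O(1)}$ points occur.

Otherwise we may assume that $\Gamma=\PP^1$. Then $\phi$ is given by integral forms of degree $j$ in $\bt=(t_1,t_2)$ without a common zero. Their gcd at a primitive $\bt$ is bounded. We may assume that $M=m\circ\phi$, of degree $jd$, is non--zero. At a zero of $M$, some pair $\bx_i(\bt)$ is non--zero. Only one linear factor of $F_i$ vanishes there, and it is a non--zero form of degree $j$ in $\bt$. So the zeros of $M$ have multiplicity at most $j$. By Lemma \ref{spacing}, the primitive vectors number
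\[
\ll\sum_{H=2^i\le N^{O(1)}}\min\{H^2,\,1+N^{1/j}H^{2-d}\}\ll N^{2/(jd)}.
\]
For the total number, replace $N$ by $N/k^d$ and sum over $k\le N^{1/d}$.

Finally, a curve with infinitely many rational points is defined over $\Q$, and all but finitely many of these points lift to rational points of its normalization. A single point accounts for $O(N^{1/d})$ vectors.
\end{proof}

\subsection{Auxiliary surfaces for thin boxes}\label{boxes}

Suppose that $|F(\bx)|\le N$ and that $\|\bx\|/N^{1/d}$ is large. Then some real linear factor of $F$ is $O(N\|\bx\|^{1-d})$ at $\bx$. So, for a suitable constant $c$, the region $|F|\le N$ is covered by \emph{cells}
\[
|\xi_1|\le cB',\qquad|\xi_2|\le cNB'^{\,1-d}\qquad(B'=2^iN^{1/d},\ i\ge0).
\]
Here either $i=0$ and $(\xi_1,\xi_2)=(x,y)$, or $\xi_2$ is a real linear factor of $F$ and $\xi_1$ is a fixed linear form independent of it. Define cells for $G$ in the same way, with coordinates $\xi_3,\xi_4$ and size $B''$.

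A \emph{box} is a product of two cells, and its size is $B=\max\{B',B''\}$. By Lemma \ref{roth}, all solutions lie in $O(\log^2N)$ boxes with $B\ll N^{1/(d-2)+\eps}$. Fix such a box, write it as $|\xi_i|\le b_i$ $(1\le i\le4)$, and put
\[
W:=\bigl(N^{1+1/d}B^{2-d}\bigr)^{1/(2\sqrt d)}.
\]
For large $N$ we have $1\le W\le N^{\omega_d/2}$.

Let $\xi^{\mathbf f}$ be the monomial of $F$ with the highest power of $\xi_1$. It equals $\xi_1^{d-1}\xi_2$ when $\xi_2$ divides $F$. In all cases $\prod b_i^{f_i}\asymp N$. Since $b_1b_2b_3b_4\ll N^{1+2/d}B^{2-d}$, we get
\begin{equation}\label{volume}
\prod_{i=1}^4b_i^{\,d-f_i}\ll W^{2d^{3/2}}.
\end{equation}

The next lemma is Salberger's global version \cite{Sa1} of the determinant method of \cite{HB}. We give the proof, because our boxes have irrational axes and may have sides shorter than $1$. A prime is \emph{good} if $F-G$ defines a smooth surface modulo it.

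\begin{lemma}\label{aux}
Let $q\le N$ be a product of $O(1)$ distinct good primes, possibly $q=1$. Fix a point of $X(\mathbb F_p)$ for each $p\mid q$. There is a form of degree $O(W/q+\log N)$, not divisible by $F-G$, which vanishes at all primitive solutions in the box having these reductions.
\end{lemma}

\begin{proof}
Let $k\ge\log N$ be an integer. Choose monomials $M_1,\dots,M_s$ in $x,y,u,v$ which form a basis of the forms of degree $k$ modulo $F-G$. Thus $s=dk^2/2+O(k)$. Suppose that no non--trivial combination of them vanishes at all the solutions in question. Then $D=\det(M_i(\bz_l))\ne0$ for some such solutions $\bz_1,\dots,\bz_s$. It suffices to deduce that $kq\ll W$.

$\bullet$ \emph{Upper bound for $|D|$.} Give $\xi_1,\dots,\xi_4$ the weights $2,1,0,0$. Then $\xi^{\mathbf f}$ is heavier than every other monomial of $F-G$. Write $M_i$ in the coordinates $\xi$, and use $F=G$ to eliminate the multiples of $\xi^{\mathbf f}$. This takes at most $2k$ rounds, so the resulting coefficients have moduli summing to at most $\exp(O(k))$. Hence $|D|\le \exp(O(ks))|\det(\xi^{\mathbf e}(\bz_l))|$, where $\xi^{\mathbf e}$ runs over the $s$ monomials of degree $k$ not divisible by $\xi^{\mathbf f}$. Moreover,
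\[
\sum_{\mathbf e}e_i=\binom{k+3}3\frac k4-\binom{k-d+3}3\Bigl(\frac{k-d}4+f_i\Bigr)=\frac{(d-f_i)k^3}6+O(k^2).
\]
As $|\log b_i|\ll\log N\le k$, the estimate \eqref{volume} gives
\begin{equation}\label{upper}
\log|D|\le\tfrac13d^{3/2}k^3\log W+O(k^3).
\end{equation}

$\bullet$ \emph{Lower bound for $|D|$.} Let $p$ be good, and consider $n$ of the points which have the same reduction in $X(\mathbb F_p)$. Scale them by $p$-adic units so that one coordinate is $1$. By smoothness, the $M_i$ are then given by power series over $\Z_p$ in two parameters lying in $p\Z_p$. Order the monomials in two variables by degree; the $i$-th has degree at least $\sqrt{2i}-2$. By the Cauchy--Binet formula, each $n\times n$ minor formed from these points has valuation at least $\frac{2\sqrt2}3n^{3/2}-2n$. If the $s$ points have $\nu_p$ distinct reductions, Laplace expansion and convexity yield
\[
v_p(D)\ge\tfrac{2\sqrt2}3s^{3/2}\nu_p^{-1/2}-2s.
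\]
We have $\nu_p=1$ for $p\mid q$, and always $\nu_p\le p^2+O(p^{3/2})$ by the Lang--Weil estimate. Sum over $p\mid q$ and over the other good primes $p\le k$. Mertens' theorem gives
\[
\log|D|\ge\tfrac13d^{3/2}k^3\log(kq)-O(k^3).
\]
Together with \eqref{upper}, this shows that $kq\ll W$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

When $d=4$ we discard the solutions with $\|\bz\|>N^{5/16}$, and when $d=3$ those with $\|\bz\|>N^{3/7}$. By \eqref{tail} and Lemma \ref{roth}(ii), they number $O(N^{3/8+\eps})$ and $O(N^{4/7+\eps})$ respectively, which is acceptable. So we may assume $B\ll N^{5/16}$ and $B\ll N^{3/7}$ in these two cases. It is enough to treat one box.

We use Salberger's chain of moduli \cite{Sa1}. Take distinct good primes $p_1,p_2,\dots$ in $[N^\eps,2N^\eps]$, put $q_i=p_1\cdots p_i$, and let $n\ge1$ be minimal with $q_n\ge W$. Then $n=O(1)$. For $0\le i\le n$ and each of the $O(q_i^2)$ systems of reductions modulo $q_i$, Lemma \ref{aux} provides a surface of degree at most $k_i\ll W/q_i+\log N$. Let $Y_i(\bz)$ be the one attached to the primitive solution $\bz$. The surface $Y_0$ does not depend on $\bz$.

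Choose an irreducible component $C$ of $X\cap Y_0$ through $\bz$. Suppose that $C\not\subset Y_i(\bz)$ for some $i$, and take $i$ minimal. Then $\bz$ lies on $Y_i(\bz)$ and on a component of $X\cap Y_{i-1}(\bz)$ not contained in $Y_i(\bz)$. The reductions modulo $q_i$ determine both surfaces. By B\'ezout's theorem, the number of these $\bz$ is
\[
\ll\sum_{i=1}^nq_i^2k_{i-1}k_i\ll W^2N^{3\eps}\le N^{\omega_d+3\eps}.
\]

For the other $\bz$ we have $C\subset Y_n(\bz)$, so $C$ has degree $j\ll\log N$. There are $O(W\log N)$ such curves, and $j\ge d-1$ if $\bz$ is on $X^\circ$. By \cite[Theorem 2]{CCDN}, an irreducible curve of degree $j$ in $\PP^3$ has $O(j^4B^{2/j})$ rational points of height $O(B)$, uniformly in the curve. (If it is not defined over $\Q$, it has at most $j^2$ rational points.) We distinguish three cases.

$\bullet$ Let $d\ge5$. The curves contribute $O(N^\eps WB^{2/(d-1)})$. The function $WB^{2/(d-1)}$ decreases with $B$, so it is at most $N^{\omega_d/2+2/(d(d-1))}\le N^{\omega_d}$.

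$\bullet$ Let $d=4$. Now $WB^{2/3}=N^{5/16}B^{1/6}\ll N^{35/96}$, and $35/96<\omega_4$.

$\bullet$ Let $d=3$. For $j\ge3$ we use $WB^{2/3}\ll N^{\omega_3/2+2/7}\le N^{\omega_3}$. There remain the smooth conics defined over $\Q$. Each is residual to one of the at most $27$ rational lines of $X$. After a fixed unimodular substitution, this line is $z_3=z_4=0$, and $X$ is given by $z_3Q_3+z_4Q_4=0$ with quadratic forms $Q_3,Q_4$. The plane of the conic is $(z_3,z_4)=w(a,b)$, with $a,b$ coprime. In it the conic is
\[
(aQ_3+bQ_4)(z_1,z_2,aw,bw)=0.
\]
Classically, exactly five members of this pencil are singular, and each is a pair of distinct lines. So the determinant $\Delta(a,b)$ of the ternary form is a quintic with non--zero discriminant, and the $2\times2$ minors have no common zero in $\PP^1$. Their gcd $\Delta_0$ is therefore bounded. With $R=\|(a,b)\|$, Lemma \ref{roth}(i) gives $|\Delta|\gg R^{3-\eps}$.

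Our points satisfy $|z_1|,|z_2|\ll B$ and $1\le|w|\ll B/R$. By \cite[Theorem 6]{BHB}, a non--singular integral ternary quadratic form has
\[
\ll|\Delta|^\eps\bigl(1+(B_1B_2B_3\Delta_0^{3/2}/|\Delta|)^{1/3}\bigr)
\]
primitive zeros in a box with sides $B_1,B_2,B_3\ge1$. Here this is $O(N^\eps(1+BR^{-4/3}))$. If the conics of the pencil are ordered by $R$, the $i$-th has $R\gg\sqrt i$. So our $O(W\log N)$ conics contribute $O(N^\eps(W+BW^{1/3}))$. Since $3/7+\omega_3/6<\omega_3$, the proposition follows. \qed

\subsection{Conclusion of the proof of Theorem \ref{T1}}

Apply Proposition \ref{main} with $N/k^d$ in place of $N$, and sum over $k\le N^{1/d}$; note that $\omega_d<1/d$ for $d\ge10$. Lemma \ref{curves} deals with the finitely many curves of degree between $2$ and $d-2$. A line not defined over $\Q$ has at most one rational point. In view of Lemma \ref{lines}, we have proved the following.

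\begin{corollary}\label{cor}
Let $F,G\in\Bin(d,\Z)$. Exclude the solutions $(\bx,\gamma\bx)$ with $\gamma\in\GL(2,\Q)$ and $F=G\circ\gamma$. There remain $O(N^{\sigma_d+\eps})$ solutions. If $d\ge10$, all but $O(N^{1/d})$ of these lie on smooth conics of $X$.
\end{corollary}

When $F$ and $G$ are not isomorphic, nothing is excluded. This proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

Let $\cC$ be the finite set of smooth conics on $X$ with infinitely many rational points.

\subsection{The case where $\cC$ is empty}

By Proposition \ref{main} and Lemmas \ref{lines} and \ref{curves}, there are $O(N^{1/d-\delta})$ primitive solutions, for some $\delta>0$. So the non--zero values $m_1,m_2,\dots$ of $m$ at primitive vectors satisfy $\sum|m_i|^{-1/d}<\infty$. The non--zero common values form the union of the sets $E_i=\{m_ik^d:k\ge1\}$.

A finite intersection of such sets is empty or of the same shape. By inclusion--exclusion, $E_1\cup\dots\cup E_n$ has $c^{(n)}N^{1/d}+O_n(1)$ elements in $[-N,N]$. The sequence $c^{(n)}$ is positive, non--decreasing and bounded. The other sets add at most $N^{1/d}\sum_{i>n}|m_i|^{-1/d}$ elements. This proves (i), with $c=\lim c^{(n)}$.

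\subsection{Solutions on one conic}

For $C\in\cC$, let $\Pi_C\subset\Q^4$ be the three--dimensional space spanned by $C$.

\begin{lemma}\label{conic}
Let $\Lambda$ be a subgroup of finite index in $\Pi_C\cap\Z^4$. The number of solutions in $\Lambda$ lying on $C$ is $c_\Lambda N^{1/d}\log N+O(N^{1/d})$, with $c_\Lambda>0$.
\end{lemma}

\begin{proof}
In a basis of $\Lambda$, parametrize $C$ by a triple $\mathbf q(\bt)$ of integral quadratic forms without a common zero. For primitive $\bt$, the gcd $g(\bt)$ of their values divides a fixed integer $g_0$, so it depends only on $\bt$ modulo $g_0$. The form $M=m\circ\mathbf q$ has degree $2d$. Its zeros have multiplicity at most $2$, as in Lemma \ref{curves}.

Let $P(T)$ count the vectors on $C$ which are primitive in $\Lambda$ and satisfy $0<|m|\le T$. It equals the number of primitive $\bt$ with $0<|M(\bt)|\le g(\bt)^dT$. Fix $\bt$ modulo $g_0$ and put $H=T^{2/(3d)}$. Then $T^{1/2}H^{2-d}\le1$, because $d\ge10$. By Lemmas \ref{roth} and \ref{spacing}, the part of the region with $\|\bt\|>H$ has area $O(1)$ and contributes $O(\log 2T)$ vectors.

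We recall Davenport's lemma \cite{Da}: a plane semialgebraic set of bounded complexity and diameter $O(H)$ contains a number of lattice points equal to its area plus $O(H+1)$. With M\"obius inversion, it counts the primitive $\bt$ in the residue class with $\|\bt\|\le H$, up to an error $O(H\log2H)$. Thus $P(T)=c'T^{1/d}+O(T^{3/(4d)})$ with $c'>0$. Now sum $P(N/k^d)$ over $k\le N^{1/d}$.
\end{proof}

\subsection{The case where $\cC$ is not empty}\label{classes}

Let $\mathcal S$ be the set of pairs $(C,\bz)$, where $C\in\cC$ and $\bz$ is a solution on $C$. By Corollary \ref{cor}, it suffices to count the values of $m$ on $\mathcal S$.

For $C,C'\in\cC$, let $\cG(C,C')$ be the set of linear isomorphisms $\gamma:\Pi_C\to\Pi_{C'}$ which send $C$ to $C'$ and satisfy $m(\gamma\bz)=m(\bz)$ on $C$. This set is finite. Indeed, $m$ has at least $d$ distinct zeros on $C$, which leaves finitely many induced maps $C\to C'$, and each of these determines $\gamma$ up to sign. The maps $\gamma$ can be composed and inverted. So $(C,\bz)\sim(C',\gamma\bz)$ defines an equivalence relation on $\mathcal S$.

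$\bullet$ \emph{Counting the classes.} Let $\cG(C)$ be the disjoint union of the sets $\cG(C,C')$. Let $r(C,\bz)$ be the number of $\gamma\in\cG(C)$ with $\gamma\bz\in\Z^4$. This is the size of the class of $(C,\bz)$, unless a non--identity element of $\cG(C,C)$ fixes $\bz$. That happens at finitely many points of $C$. So the number of classes is $\sum_{\mathcal S}1/r(C,\bz)+O(N^{1/d})$.

Expanding $1/r=\int_0^1(1-t)^{r-1}\,\mathrm dt$, we find
\begin{equation}\label{weights}
\frac1{r(C,\bz)}=\sum_{S\subset\cG(C)\setminus\{\mathrm{Id}\}}\frac{(-1)^{\sharp S}}{\sharp S+1}\,\mathbf 1_{\Lambda_S}(\bz),
\end{equation}
where $\Lambda_S$ is the lattice of $\bz\in\Pi_C\cap\Z^4$ with $\gamma\bz\in\Z^4$ for all $\gamma\in S$. By Lemma \ref{conic}, there are $cN^{1/d}\log N+O(N^{1/d})$ classes. Since $r$ is bounded, $c>0$.

$\bullet$ \emph{Classes with the same value.} It remains to show that only $O(N^{1/d})$ inequivalent pairs $(C,\bz)$, $(C',\bz')$ satisfy $m(\bz)=m(\bz')$. Fix $C,C'$, and write $\bz=(\bx,\bu)$, $\bz'=(\bx',\bu')$. Then $(\bx,\bx')$ is a solution on $X_{F,F}$. By Lemma \ref{lines}, it determines $(\bz,\bz')$ up to four choices, even over $\C$. By Corollary \ref{cor}, we may assume that it lies on one of the finitely many lines and smooth conics $D$ of $X_{F,F}$.

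Consider the points $(\bz:\bz')\in\PP^7$ with $\bz$ on $C$, $\bz'$ on $C'$, $(\bx,\bx')$ on $D$ and $m\ne0$. This set has finite fibres over $D$. Its closure therefore consists of finitely many points and irreducible curves $\Gamma$, and each $\Gamma$ dominates $D$. By Lemma \ref{curves} with $r=4$, we need only consider those $\Gamma$ which have degree at most $2$ and infinitely many rational points.

Such a curve spans a rational subspace of $\Q^8$ of dimension at most $3$. By Lemma \ref{lines} applied to $D$, the curve $\Gamma$ dominates both $C$ and $C'$. So its span projects onto both $\Pi_C$ and $\Pi_{C'}$. It is then the graph of an element of $\cG(C,C')$, and the corresponding pairs are equivalent. This proves (ii). \qed

\section{Proof of Theorem \ref{T3}}

Let $V\subset\mathbb A^4$ be the hypersurface $F(\bx)=G(\bu)$, of degree $e$. It is irreducible. Otherwise two factors of the weighted homogeneous polynomial $F-G$ would both vanish at $0$, hence on a surface, whereas $0$ is the only singular point of $V$. Let $V^*$ be the part of $V$ where $m=F(\bx)$ is non--zero, and put
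\[
\pi:V^*\to\PP^1\times\PP^1,\qquad(\bx,\bu)\mapsto\bigl((x:y),(u:v)\bigr).
\]
The fibres of $\pi$ are curves.

\subsection{Subvarieties of small degree}

\begin{lemma}\label{small}
There is a finite union $\cZ\subset\PP^1\times\PP^1$ of irreducible curves, each dominating both factors, with the following properties.
\begin{itemize}
\item[\rm(i)] An irreducible curve in $V$ of degree $<d/3$ which meets $V^*$ is mapped by $\pi$ to a point or into $\cZ$.
\item[\rm(ii)] An irreducible surface in $V$ of degree $<d/3$ which meets $V^*$ is mapped into $\cZ$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Gamma$ be the smooth projective model of such a curve, of degree $j$. Let $a$ and $b$ be the degrees of $s=(x:y)$ and $t=(u:v)$ on $\Gamma$, and suppose that they are not both zero. We shall use only that $d,e>3j$, so we may assume $a\ge b$.

Let $\Sigma$ be the set of points of $\Gamma$ which lie at infinity, or where $\bx=0$, or where $\bu=0$. Then $\sharp\Sigma\le j+(j-a)+(j-b)$. Hence more than $a+b\ge2b$ of the zeros $\alpha\in\PP^1$ of $F$ have $s^{-1}(\alpha)$ disjoint from $\Sigma$. Let $Q$ be a point of such a fibre. As $F(\bx)=G(\bu)$, the point $t(Q)$ is a zero of $G$. In particular $t$ is not constant, since $m\not\equiv0$. Moreover $s$ and $t$ have the same ramification index at $Q$, namely $\mathrm{ord}_Q\,m$.

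Let $Z$ be the image of $\Gamma$ in $\PP^1\times\PP^1$, and let $n$ be the degree of $\Gamma\to Z$. The projections of $Z$ have degrees $a'=a/n$ and $b'=b/n$. For each of the $de$ points $R=(\alpha,\beta)$ with $F(\alpha)=G(\beta)=0$, let $\mu_R$ be the multiplicity of $Z$ at $R$. Then $n\mu_R$ is the sum, over the points $Q$ above $R$, of the smaller of the two ramification indices. So each zero $\alpha$ found above contributes $a'$ to $\sum\mu_R$, and
\[
\sum_R\mu_R^2\ge\sum_R\mu_R>2ba'\ge2a'b'.
\]
Two curves with the same $a',b'$ have intersection number $2a'b'$. Therefore $Z$ is determined by $a'$, $b'$ and the $\mu_R$. These integers are at most $j$, so only finitely many curves $Z$ occur. Let $\cZ$ be their union.

(ii) Suppose that the surface is not mapped into $\cZ$. A general hyperplane section is an irreducible curve of the same degree, which meets $V^*$ and is not mapped into $\cZ$. Nor is it mapped to a point, since the curves on the surface contracted by $\pi$ form a family of dimension at most one. This contradicts (i).
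\end{proof}

\subsection{Solutions outside $\pi^{-1}(\cZ)$}

Let $L=\mathrm{lcm}(d,e)$. An integer $k\ge1$ acts on $V^*$ by $(\bx,\bu)\mapsto(k^{L/d}\bx,k^{L/e}\bu)$. This preserves $\pi$ and multiplies $m$ by $k^L$. Call an integer point \emph{reduced} if it is not the image of an integer point under some $k\ge2$.

A fibre of $\pi$ contains at most four reduced points. Indeed, write two of them as $(h\bx_0,l\bu_0)$ and $(h'\bx_0,l'\bu_0)$, with $\bx_0,\bu_0$ primitive. Then $|h/h'|^d=|l/l'|^e=(k/k')^L$ for some coprime positive integers $k,k'$. It follows that $k^{L/d}\mid h$ and $k^{L/e}\mid l$, so $k=1$. Likewise $k'=1$.

We use Marmon's extension \cite{Ma} of the Bombieri--Pila theorem. Let $Y\subset\mathbb A^4$ be irreducible, of dimension $r\ge1$ and degree $\delta$. Then its integer points of norm at most $B$ lie on $O_{\delta,\eps}(B^{r/\delta^{1/r}+\eps})$ hypersurfaces of degree $O_{\delta,\eps}(1)$, none of which contains $Y$. (If $Y$ is not defined over $\Q$, one hypersurface through a conjugate of $Y$ suffices.)

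By Lemma \ref{roth}, we may take $B=N^{1/(d-2)+\eps}$. Apply Marmon's theorem to $V$, then to the resulting irreducible surfaces, and then to the resulting irreducible curves. At each stage, drop the components which miss $V^*$ or are mapped into $\cZ$. By Lemma \ref{small}, the remaining surfaces have degree at least $d/3$. So do the remaining curves, except those in a fibre of $\pi$, and these carry at most four reduced points. The reduced points outside $\pi^{-1}(\cZ)$ with $|m|\le N$ therefore number
\[
\ll B^{3/e^{1/3}}\cdot B^{2\sqrt{3/d}}\cdot B^{3/d}\cdot B^\eps\le B^{\rho_d+\eps}\ll N^{\lambda_d+\eps}.
\]
Replace $N$ by $N/k^L$ and sum over $k$. Since $L\lambda_d\ge2$, the same bound holds for all integer points outside $\pi^{-1}(\cZ)$.

\subsection{Solutions in $\pi^{-1}(\cZ)$}

We show that each component $Z$ of $\cZ$ gives $O(N^{1/d+\eps})$ values of $m$. A single point of $Z$ gives $O(N^{1/d})$ values, so we may assume that $Z$ is defined over $\Q$. If one of its projections has degree at least $2$, we apply Lemma \ref{curves}, with $r=1$, to that projection on the normalization of $Z$.

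Otherwise $Z$ is the graph of a homography, given by an integer matrix $\gamma$. Write $\bx=h\bw$, with $\bw$ primitive and $1\le h\le N^{1/d}$. Then $(\det\gamma)\bu=l\gamma\bw$ for some integer $l$, so that
\[
(\det\gamma)^eh^dF(\bw)=l^e(G\circ\gamma)(\bw)\neq0.
\]
The form $G\circ\gamma$ is squarefree of degree $e>d$. It therefore has a primitive factor $P$, irreducible over $\Q$, which does not divide $F$. Every prime factor of $P(\bw)$ divides $h\det(\gamma)\mathrm{Res}(P,F)$. As $|P(\bw)|\le N^{O(1)}$, Rankin's trick leaves $O(N^\eps)$ values of $P(\bw)$ for each $h$.

If $\deg P\ge2$, each value gives $O(N^\eps)$ vectors $\bw$, by Lemma \ref{roth}(ii). If $\deg P=1$, a unimodular substitution makes $P=w_2$, and then $F(1,0)\ne0$. For fixed $w_2$, the inequality $|F(\bw)|\le N/h^d$ has $O(N^{1/d}/h)$ solutions $w_1$. In both cases, summing over $h$ gives $O(N^{1/d+\eps})$. Theorem \ref{T3} follows. \qed

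\section{Proof of Theorem \ref{T4}}

\subsection{Lattice points in the region $|F|\le N$}

\begin{lemma}\label{reduce}
Consider a cell of \S\ref{boxes} with $B'\le N^{O(1)}$, attached to an irrational real zero of $F$. In a suitable basis of $\Z^2$, all its points have coordinates $O(N^{1/d+\eps})$.
\end{lemma}

\begin{proof}
Put $\tau=(B'^{\,d}/N)^{1/2}\ge1$ and $\nu(\bx)=\max\{|\xi_1|/\tau,\tau|\xi_2|\}$. On the cell, $\nu\ll(NB'^{\,2-d})^{1/2}\le N^{1/d}$. For a non--zero integer vector with $\nu(\bx)\le1$, Roth's theorem gives
\[
1\ll\|\bx\|^{1+\eps}|\xi_2|\ll\tau^\eps\nu(\bx)^2.
\]
So the first minimum of $\Z^2$ for the norm $\nu$ is $\gg N^{-\eps}$. In a reduced basis, the coordinates of any real vector $\bx$ are $O(N^\eps\nu(\bx))$.
\end{proof}

\begin{remark}\label{cubic}
For irreducible cubic forms $F$ and $G$, this lemma puts every box inside a cube of side $O(N^{1/3+\eps})$, after a unimodular substitution. Salberger \cite{Sa2} proved that a smooth cubic surface has $O_\eps(B^{12/7+\eps})$ rational points of height at most $B$ off its lines, uniformly in the surface. So for such forms Proposition \ref{main}, and with it Theorems \ref{T1} and \ref{T4}, hold with exponent $4/7$.
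\end{remark}

Each rational zero of $F$ can be moved to $y=0$ by a unimodular substitution, after which $F=y(ax^{d-1}+\cdots)$. The integer $|a|$ depends only on the zero. Summing over the rational zeros in $\PP^1$, we put
\[
z(F):=4\,\zeta\Bigl(\frac1{d-1}\Bigr)\sum|a|^{-1/(d-1)}.
\]

\begin{lemma}\label{lattice}
The number of $\bx\in\Z^2$ with $0<|F(\bx)|\le N$ is
\[
A_FN^{2/d}+z(F)N^{1/(d-1)}+O(N^{1/d+\eps}).
\]
\end{lemma}

\begin{proof}
Surround the real zero lines of $F$ by fixed, disjoint, narrow double sectors. Outside them the region has diameter $O(N^{1/d})$, and Davenport's lemma applies.

$\bullet$ \emph{An irrational zero.} The part of the sector with $\|\bx\|>N^2$ contributes no point for large $N$, and area $O(1)$. Cut the rest into the part $\|\bx\|\ll N^{1/d}$ and $O(\log N)$ dyadic pieces, each contained in a cell. By Lemma \ref{reduce} and Davenport's lemma, the count in each piece differs from its area by $O(N^{1/d+\eps})$.

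$\bullet$ \emph{A rational zero.} We may assume that $F=y(ax^{d-1}+\cdots)$ and that the sector is $|y|\le\eta|x|$. Put $\alpha=1/(d-1)$ and $Y=N^{1/d}$. For $t>0$, let $\psi(t)$ be the length of the set $\{x:|x|\ge t/\eta,\ |F(x,t)|\le1\}$, which is a union of $O(1)$ intervals. The function $\psi$ vanishes beyond some $t_0$.

In the sector we have $|F(x,t)/(at)|^\alpha=|x|+O(t)$. So $\psi(t)-2|at|^{-\alpha}$ is bounded on $(0,t_0]$. It is semialgebraic, hence of bounded variation. Since
\[
\sum_{1\le y\le T}y^{-\alpha}=\frac{T^{1-\alpha}}{1-\alpha}+\zeta(\alpha)+O(T^{-\alpha}),
\]
the number of points in the sector is
\[
2\sum_{1\le y\le t_0Y}\bigl(Y\psi(y/Y)+O(1)\bigr)=2Y^2\int_0^{t_0}\psi(t)\,\mathrm dt+4\zeta(\alpha)|a|^{-\alpha}Y^{1+\alpha}+O(Y).
\]
The first term is the area, and $Y^{1+\alpha}=N^{1/(d-1)}$.
\end{proof}

\subsection{From lattice points to values}

As in \cite{SX}, we group the vectors of Lemma \ref{lattice} into classes under $\Aut F$. By Corollary \ref{cor} with $G=F$, the number of classes differs from $\cN(F,F;N)$ by $O(N^{\sigma_d+\eps})$. Only $O(N^{1/d})$ of the vectors are fixed by a non--identity automorphism.

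For $S\subset\Aut F\setminus\{\mathrm{Id}\}$, let $F_S$ be the form $F$ written in a basis of the lattice $\{\bx\in\Z^2:\gamma\bx\in\Z^2\text{ for all }\gamma\in S\}$. Count the classes as in \eqref{weights}, and apply Lemma \ref{lattice} to each $F_S$. This gives the formula of Theorem \ref{T4}, with
\begin{equation}\label{ZF}
Z_F=\sum_S\frac{(-1)^{\sharp S}}{\sharp S+1}\,z(F_S).
\end{equation}
The coefficient of $N^{2/d}$ is necessarily $A_FW_F$, by \cite{SX}. If $F$ has no rational zero, every $z(F_S)$ vanishes. If $\Aut F\subset\GL(2,\Z)$, then $Z_F=z(F)/\sharp\Aut F$, and $\zeta$ is negative on $(0,1)$. \qed

\section{Proof of Theorem \ref{T5}}

Choose $n_0>2d$ with $\cR_{\ge n_0}(\cF,N,A)=O(N^{1/d})$. Let $\cF'$ be the finite set of forms in $\cF$ with degree in $[d,n_0)$. For these, the condition $\|\bx\|\ge A$ removes $O(1)$ values. By Bonferroni's inequalities,
\begin{equation}\label{bonf}
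\cR_{\ge d}(\cF,N,A)=\sum_{F\in\cF'}\cN(F,F;N)+O\Bigl(N^{1/d}+\sum_{\substack{F,G\in\cF'\\F\ne G}}\cN(F,G;N)\Bigr).
\end{equation}
By Theorems \ref{T1} and \ref{T3}, the error is $O(N^{\lambda_d+\eps})$. Insert Theorem \ref{T4} for each $F\in\cF'$, of degree $n$ say. Its second term is $O(N^{1/d})$ if $n>d$, and so is its first term if $n\ge2d$. This proves \eqref{R2}.

For \eqref{R1}, the forms in $\cF'$ of degree greater than $d$ represent $O(N^{2/d^\dag})$ integers. We apply Bonferroni's inequalities to $\cF_d$ alone, and use Theorems \ref{T1} and \ref{T4}.

Finally, let $d\ge111$ and take $F,G$ from Remark \ref{example}. The family $\mathcal E=\{x^n+y^n:n\text{ even},\ n\ge2d\}$ is regular with $A=2$, and it represents $O(N^{1/d})$ integers up to $N$. Let $E_1,E_2,E_3$ be the errors in \eqref{R2} for the regular families $\mathcal E\cup\{F\}$, $\mathcal E\cup\{G\}$ and $\mathcal E\cup\{F,G\}$. Then
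\[
E_1+E_2-E_3=\cN(F,G;N)+O(N^{1/d}).
\]
By Theorem \ref{T2}(ii), the right--hand side has order $N^{1/d}\log N$. So at least one of the three errors is not $O(N^{1/d})$. \qed

\end{document}
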